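\documentclass[11pt]{article}
\usepackage{times}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\qed}{\hfill$\Box$}
\newenvironment{proof}{\noindent{\bf Proof:}}{\qed\medskip}

\begin{document}

\title{A Short Proof for Six-Coloring Quadtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Eppstein, Bern, and Hutchings
that six colors and linear time suffice to color a quadtree, when squares
that touch even at a corner must get different colors.  The key step is
to find, in any set of quadtree squares, one with at most five neighbors.
We name such a square directly: maximize the sum of the coordinates of
the lower left corner, and break ties in favor of smaller squares.
\end{abstract}

\section{Introduction}

A {\em quadtree} is a finite rooted tree whose nodes are closed
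axis-parallel squares, the children of each internal node being its four
quarters.  Its leaves, which we call the {\em squares} of the quadtree,
tile the root.  Under {\em corner adjacency}, two squares are
{\em neighbors} if they have any point in common, and a coloring must
give neighbors different colors.  We do not assume that the quadtree is
{\em balanced}: neighbors may differ in size by an arbitrarily large
factor.

The coloring problem comes from work of Benantar et al.\ on parallel
finite element computation, which gave bounds of six colors for balanced
quadtrees and eight in general (see~\cite{EBH} for this history).
Eppstein, Bern, and Hutchings~\cite{EBH} proved, as their main result,
that all quadtrees can be six-colored in linear time.  They also showed
that five colors are sometimes needed, and settled the variants in which
only contacts along an edge count.  Their six-coloring algorithm is
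greedy, and relies on the fact that every nonempty set of quadtree
squares has a member with at most five neighbors in the set.  They prove
this by induction on the number of levels, following three kinds of
configuration (big boxes, hanging boxes, and good chains) through ten
cases.

The existence of a six-coloring also follows from Borodin's theorem that
1-planar graphs are six-colorable~\cite{Bor}, and de Berg, Markovic, and
Woeginger~\cite{BMW} give the same bound for contact graphs of
rectilinear polygons.  However, Borodin's theorem is much harder than its
quadtree case, and does not supply the time bound; the linear time
algorithm of Chen and Kouno for 1-plane graphs~\cite{CK} uses seven
colors.

Here we keep the greedy algorithm of~\cite{EBH}, but replace the
configurations and the induction by one extremal choice.  Looking for low
degree at an extreme object is a familiar device, used for instance for
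unit disks~\cite{MBHRR}, and our count of three neighbors at one corner
and two elsewhere echoes the hanging box of~\cite{EBH}.  What is new is a
choice of square that always achieves this count.  The proof assumes no
result from the cited papers.

\section{Unbalanced corner adjacency}

\begin{theorem}[Eppstein, Bern, and Hutchings]\label{six}
Given a quadtree with $n$ squares, balanced or not, we can find in $O(n)$
time a six-coloring in which any two squares with a common point have
different colors.
\end{theorem}

\begin{proof}
Repeatedly delete a square that has at most five remaining neighbors.
Then restore the squares in the opposite order, giving each a color not
used by the at most five neighbors already restored.  The following lemma
shows that the deletions never get stuck.

\begin{lemma}\label{five}
Let $Q$ be a nonempty set of squares of a quadtree.  Among the members of
$Q$ whose lower left corner $(x,y)$ maximizes $x+y$, let $s$ be a
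smallest one.  Then $s$ has at most five neighbors in $Q$.
\end{lemma}

\begin{figure}[t]
\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(190,180)(-15,-15)
\thicklines
\put(40,40){\framebox(40,40){$s$}}
\put(0,80){\framebox(80,80){}}
\put(80,0){\framebox(80,80){}}
\put(0,0){\framebox(40,40){}}
\put(20,40){\framebox(20,20){}}
\put(40,20){\framebox(20,20){}}
\thinlines
\put(0,80){\dashbox{2}(40,40){$A$}}
\put(80,0){\dashbox{2}(40,40){$B$}}
\put(-12,92){\line(1,-1){104}}
\put(40,40){\circle*{5}}
\end{picture}
\end{center}
\caption{No square of $Q$ has its lower left corner above the diagonal
line.  Every neighbor of $s$ in $Q$ contains the marked point, $A$,
or~$B$.}
\label{extreme}
\end{figure}

\begin{proof}
Translate and scale so that $s=[0,1]^2$, and let
$t=[a,a+h]\times[b,b+h]$ be a neighbor of $s$ in $Q$.  Since $t$ touches
$s$, both $a$ and $b$ lie in $[-h,1]$.  Both are integer multiples of
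$\min(h,1)$, because $s$ and $t$ are unions of cells of the grid that
divides the root into squares of that side.  By the choice of $s$, we
have $a+b\le 0$, with strict inequality if $h<1$.

If $h<1$, it follows that $a+b\le -h$.  Hence $a,b\in[-h,0]$, which says
that $t$ contains the origin.

If $h\ge 1$, then $a$ and $b$ are integers.  Unless $t$ contains the
origin, one of them equals $1$, and then the other lies in $[-h,-1]$.  So
$t$ contains the origin, or $A=[-1,0]\times[1,2]$, or
$B=[1,2]\times[-1,0]$ (Figure~\ref{extreme}).

The squares of $Q$ have disjoint interiors.  Thus at most three besides
$s$ contain the origin (one for each remaining quadrant), at most one
contains $A$, and at most one contains~$B$.
\end{proof}

The time bound uses only standard techniques, which we spell out for
completeness.  We first find the neighbors, working from the top
down~\cite{Sam}.  For each node $v$, consider the $3\times 3$ block of
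cells of the same size as $v$, centered at $v$.  For each cell, record
the smallest node containing it, or nothing if the cell lies outside the
root.  This node is either the cell itself or a larger leaf.  Each cell
in the block of a child of $v$ is a quarter of a cell in the block of
$v$, so its record takes constant time to find: step to the appropriate
child if the old record is an internal node, and copy the old record
otherwise.  There are fewer than $4n/3$ nodes, so this takes $O(n)$ time.
The other leaves recorded at a leaf $s$, at most eight in number, are
exactly its neighbors of equal or larger size, since such a neighbor must
contain a cell of its block.  Listing these at $s$, and listing $s$ at
each strictly larger one, gives adjacency lists of total length $O(n)$.

Now, as in smallest-last coloring~\cite{MB}, keep a count of the
remaining neighbors of each square.  Push a square on a stack the first
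time its count is at most five, and take the squares to be deleted from
this stack.  Each adjacency list is scanned once when its square is
deleted and once when it is colored, for a total time of $O(n)$.  This
proves Theorem~\ref{six}.
\end{proof}

\section{Conclusions}

The six-color bound for quadtrees follows from inspecting one extreme
square.  No other choice of square can improve the number five in
Lemma~\ref{five}: divide an inner square of a $4\times4$ grid into
sixteen equal squares, and let $Q$ consist of these and the four large
squares along its sides.  Then every member of $Q$ has at least five
neighbors in $Q$.  Deleting squares of low degree therefore cannot by
itself settle the question of~\cite{EBH}, whether five colors always
suffice.

\end{document}
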